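\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}

\begin{document}

\title{Optimal containments of symbolic powers of ideals of generic points in $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq2$. We show that $I^{(m)}\subset M^kI^r$ holds for the ideal $I$ of any number of generic points in $\PP^3$ if and only if $\binom{m+2}{3}\geq r^3$ and $k\leq\min\{m-r,\lceil 4m/3\rceil-2r,\lceil 28m/15\rceil-3r\}$. We solve the same problem in $\PP^N$ for all sufficiently large $N$. For every $N\geq3$ we prove that $I^{(m)}\subset I^r$ holds for any number of generic points if and only if $\binom{m+N-1}{N}\geq r^N$.
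\end{abstract}

\maketitle

\section{Introduction}

Let $R=\KK[x_0,\dots,x_N]$, where $\KK$ is algebraically closed of characteristic zero, and let $M=(x_0,\dots,x_N)$. Throughout, $I$ is the ideal of $n$ generic points of $\PP^N$. Its symbolic power $I^{(m)}$ is generated by the forms vanishing to order $m$ at these points. A statement holds for \emph{generic} points if it holds on a dense open set of configurations, which may depend on the exponents involved. We call a containment \emph{uniform} in $\PP^N$ if it holds for $n$ generic points for every $n\geq1$.

By \cite{ELS} and \cite{HoHu}, the containment $I^{(Nr)}\subset I^r$ holds for arbitrary points. Harbourne and Huneke \cite{HaHu} proposed several refinements of it, and for generic points the following is known.

\begin{theorem}
We have
\begin{itemize}
\item $I^{(2r-j)}\subset M^{r-j}I^r$ for $N=2$ and $j=0,1$ (\cite{HaHu}),
\item $I^{(3r-j)}\subset M^{2r-j}I^r$ for $N=3$ and $j=0,1,2$ (Dumnicki \cite{Dum1,Dum2}),
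\item $I^{(Nr-N+1)}\subset M^{(N-1)(r-1)}I^r$ for $r$ large in terms of $N$ and $n$ (Bisui and Nguyen \cite{BN}),
\item $I^{(Nr)}\subset M^{(N-1)r}I^r$ for all $N$ and $r$, on an open set independent of $r$ (Malara \cite{Mal}).
\end{itemize}
\end{theorem}

In all these results the symbolic exponent is about $Nr$. We determine the least possible exponent, which is about $\sqrt[N]{N!}\,r$, for every $N\geq3$. In $\PP^3$, the setting of \cite{Dum2}, and in all large dimensions we find every uniform containment $I^{(m)}\subset M^kI^r$.

\begin{theorem}\label{main}
Let $N\geq3$, $r\geq2$, $m\geq1$, $k\geq0$. Consider the conditions
\begin{gather}
\binom{m+N-1}{N}\geq r^N,\label{c1}\\
k\leq m-r\quad\text{and}\quad k\leq\lceil (N+1)m/N\rceil-2r,\label{c2}\\
k\leq\lceil 28m/15\rceil-3r.\label{c3}
\end{gather}
\begin{itemize}
\item[(a)] $I^{(m)}\subset M^kI^r$ is uniform in $\PP^3$ if and only if \eqref{c1}, \eqref{c2} and \eqref{c3} hold.
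\item[(b)] $I^{(m)}\subset I^r$ is uniform in $\PP^N$ if and only if \eqref{c1} holds.
\item[(c)] If $N$ exceeds an absolute constant, then $I^{(m)}\subset M^kI^r$ is uniform in $\PP^N$ if and only if \eqref{c1} and \eqref{c2} hold.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{nec}. Sufficiency in (a) follows from Propositions \ref{three} and \ref{fund}, and in (c) from Propositions \ref{large} and \ref{fund}. Sufficiency in (b) is Proposition \ref{four} for $N\geq4$. For $N=3$ it follows from (a), because \eqref{c1} implies \eqref{c2} and \eqref{c3} when $k=0$; see the beginning of the proof of Proposition \ref{three}.
\end{proof}

\begin{remark}
Part (a) contains the theorems of \cite{Dum1,Dum2}. It also gives, for any number of generic points in $\PP^3$,
$$I^{(3)}\subset I^2,\quad I^{(5)}\subset MI^3,\quad I^{(7)}\subset M^2I^4,\quad I^{(10)}\subset MI^6,\quad I^{(16)}\subset M^3I^9.$$
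In the last example only \eqref{c3} forbids the factor $M^4$. By (b), $I^{(m)}\subset I^r$ whenever $m/r\geq\sqrt[N]{N!}$, and this constant is optimal. Part (b) fails for $N=2$, since eight generic points have resurgence $17/12>\sqrt2$ (see \cite{BH2}). For $r=1$ the condition is just $k\leq m-1$, by Euler's formula. We do not know whether (c) holds for every $N\geq4$.
\end{remark}

From now on $N\geq3$. Let $\alpha(J)$ be the least degree of a nonzero form in $J$, and let $\gamma(n)=\inf_m\alpha(I^{(m)})/m$ be the \emph{Waldschmidt constant}. Put
$$\ell(y)=\ell_N(y)=\frac{y(y+1)\cdots(y+N-1)}{N!},\qquad h(y)=\ell(y)^{1/N}.$$
Thus $\dim R_t=\ell(t+1)$, an $m$-fold point has length $\ell(m)$, and \eqref{c1} reads $h(m)\geq r$. As a geometric mean of linear functions, $h$ is concave for $y>0$.

\section{Bounds for initial degrees}

We bound $n$ under the assumption $I^{(m)}_t\neq0$, where $m\geq2$. The first method is useful when $t$ is small. It slides sets of monomials along lattice directions, as in Evain \cite{Ev}. The idea of changing two edges of a simplex at a time is taken from \cite{OAI} and \cite{Ito}. Those papers give $\gamma(n)=\sqrt[N]{n}$ for $n\geq3^N$, but we need smaller $n$ as well.

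Fix $n$ and $m$. For a bounded set $P\subset\mathbb{R}^N$ let $V_P$ be the span of the Laurent monomials with exponents in $P\cap\ZZ^N$. We say that $P$ is \emph{killed} if no nonzero element of $V_P$ vanishes to order $m$ at $n$ generic points. This property is invariant under $GL_N(\ZZ)$. The set
$$S(u,\tau)=\{(a,z)\in\NN^{N-1}\times\NN: u|a|+z\leq\tau\}$$
is killed if $u\leq n$ and $\tau<um$. Indeed, if the points lie on the last axis, then the coefficient of a monomial $y^a$ in the first $N-1$ variables has $n(m-|a|)$ zeros, which exceeds its degree.

\begin{lemma}\label{slide}
Let $P$ be compact and convex. Slide every chord of $P$ parallel to the $i$-th axis until its lower end has $i$-th coordinate zero. If the resulting set $P'$ is killed, then so is $P$.
\end{lemma}

\begin{proof}
Let $x$ be the $i$-th variable and $y$ the remaining ones. The space $V_P$ has a basis $x^{e_b}(x-1)^jy^b$, $0\leq j<c_b$, where $c_b$ is the number of lattice points on the chord over $b$. Substitute $1+\varepsilon x$ for $x$, divide by $\varepsilon^j$ and let $\varepsilon\to0$. The limits $x^jy^b$ lie in $V_{P'}$, and the rank of the interpolation matrix is semicontinuous.
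\end{proof}

\begin{proposition}\label{wald}
Let $p\geq1$ be an integer.
\begin{itemize}
\item[(a)] If $p^N=u_0\leq u_1\leq\dots\leq u_N\leq n$ are integers, then $\gamma(n)\geq p\min_i u_{i+1}/u_i$. In particular $\gamma(p^N)\geq p$.
\item[(b)] If $I^{(m)}_t\neq0$ and $x\geq\max\{t/m,p\}$, then $n\leq x^N+\sum_{i=1}^{N-1}(x/p)^i$.
\item[(c)] $\gamma(N+2)\geq1+2/N$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\Delta(A_1,\dots,A_N)$ be the simplex with vertices $0,A_1e_1,\dots,A_Ne_N$. Let $\lambda$ be a primitive integral linear form in the coordinates $a_i,a_N$, which maps the simplex onto an interval of length $W$. Make $\lambda$ the last coordinate by a unimodular change of $a_i,a_N$. Slide along the $i$-th axis and then along the last one. The triangle $\Delta(A_i,A_N)$ becomes a triangle of the same area lying over a base of length $W$, and then $\Delta(A_iA_N/W,W)$. The parallel sections of the simplex are dilates of this triangle. Hence $(A_i,A_N)$ is replaced by $(A_iA_N/W,W)$, and the other $A_j$ do not change.

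Start with $\Delta(t,\dots,t)$ and put $A=t/p$. The forms $a_i+pa_N$, $i=1,\dots,N-1$, lead to $\Delta(A,\dots,A,u_0A)$. Then the forms $a_N-(u_i-u_{i-1})a_i$ lead to
$$\Delta(Au_0/u_1,\dots,Au_{N-2}/u_{N-1},u_{N-1}A).$$
If $Au_i/u_{i+1}<m$ for all $i$, its lattice points lie in $S(n,nm-1)$. Thus $I^{(m)}_t=0$ by Lemma \ref{slide}.

(b) Define $u_0=p^N$ and $u_{i+1}=\lfloor u_ix/p\rfloor+1$. By (a), $n<u_N\leq x^N+\sum_{i=0}^{N-1}(x/p)^i$.

(c) Apply B\'ezout's theorem to the rational normal curve through the $N+2$ points and one more generic point.
\end{proof}

The next bound is needed only for Theorem \ref{main}(c).

\begin{proposition}\label{bundle}
If $I^{(m)}_t\neq0$ and $p\leq t/m$ is a positive integer, then
$$n<(p^N+N-1)\frac{\ell(t/p+1)}{\ell(m)}+N.$$
\end{proposition}

\begin{proof}
By the previous proof, $S(p^N,p^{N-1}t)$ is not killed. Put $A=\lfloor\tau/u\rfloor$ and $E=\OO(u)\oplus\OO^{N-1}$ on $\PP^1$. Then $V_{S(u,\tau)}=H^0(\operatorname{Sym}^AE\otimes\OO(\tau-uA))$ is the space of sections of a line bundle on $\PP(E)$. Scaling the extensions $0\to\OO(-1)\to\OO(e)\oplus\OO\to\OO(e+1)\to0$, we specialize $E$ to $\OO(u+N-1)\oplus\OO(-1)^{N-1}$. By semicontinuity, if $S(u,\tau)$ is not killed, then neither is $S(u',\tau')$, where $u'=u+N$ and $\tau'=\tau+(N-1)A$.

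This step does not increase $A$, and $\sum_{|a|\leq A}(\tau'+1-u'|a|)=|S(u,\tau)|$. The positive terms of the sum add up to $|S(u',\tau')|$. A negative term exceeds $-|a|$, and its index $a$ does not occur in later steps. So, with $A_0=\lfloor t/p\rfloor$, every set obtained by iteration has at most
$$p^N\ell(A_0+1)+\sum_{|a|\leq A_0}|a|=p^N\ell(A_0+1)+(N-1)\ell(A_0)$$
elements. As long as $A\geq m$, it has at least $u\ell(m)$ elements. Hence we reach $A<m$, and then $n<u$. Applying the two estimates to the preceding set gives the claim.
\end{proof}

The second method is useful when $t$ is large. It rests on a form of the stationarity lemma of Blomenhofer and Casarotti \cite{BC}, which goes back to \AA dlandsvik and Nenashev. Fix $q\in\PP^N$ and let $G\subset GL_{N+1}$ be its stabilizer.

\begin{lemma}\label{stat}
Let $T$ be an irreducible $G$-module. Suppose that a subspace $U(A)\subset T$ depends rationally and $G$-equivariantly on a generic finite set $A\subset\PP^N$, and that $U(A')\subset U(A)$ for $A\subset A'$. Put $c_i=\dim U(A)$ for $|A|=i$. Then $c_{i+1}<c_i$ unless $c_i=0$ or $c_i=\dim T$.
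\end{lemma}

\begin{proof}
If $c_{i+1}=c_i$ and $|A|=i+1$, then $U(A)=U(A\setminus\{p\})$ for every $p\in A$. So $U(A)$ depends on none of the points, and is therefore $G$-invariant.
\end{proof}

\begin{proposition}\label{count}
Let $w=\sum_{j=1}^m\binom{\ell_{N-1}(j)}{2}$. If $I^{(m)}_t\neq0$, then
\begin{align}
n&<\frac{\ell(t+1)+w}{\ell(m)},\label{B}\\
n&\leq\frac{\ell(t+1)}{\ell(m)}+N^N+N-2.\label{C}
\end{align}
\end{proposition}

\begin{proof}
Let $V(A)$ be the space of forms of degree $t$ vanishing to order $m$ on $A$. Let $U^j(A)\subset\mathfrak m_q^j/\mathfrak m_q^{j+1}$ consist of the terms of degree $j$ at $q$ of those elements of $V(A)$ which vanish to order $j$ at $q$. Write $v_i$ and $c_i^j$ for the dimensions of these spaces when $|A|=i$. Then $v_i-v_{i+1}=\sum_{j<m}c_i^j$, and Lemma \ref{stat} applies to each $U^j$.

Partial derivatives map $U^{j+1}(A)$ to $U^j(A)$. To see this, fix $A$ and let the generic point $q$ move in an affine chart. Take a family $F_q\in V(A)$ with $F_q(q+y)=g_q(y)+O(y^{j+2})$, where $g_q$ is a form of degree $j+1$. Differentiating this identity with respect to $q_e$ shows that $\partial F_q/\partial q_e\in V(A)$ begins with $-\partial g_q/\partial y_e$.

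Since $v_n>0$, we have $c_{n-1}^j>0$ for some $j\geq m$, hence for all $j<m$. By Lemma \ref{stat}, $c_{n-e}^j\geq\min\{e,\ell_{N-1}(j+1)\}$ for $1\leq e\leq n$. Summation gives $v_0-v_n\geq n\ell(m)-w$, which proves \eqref{B}.

The orthogonal complements of the $U^j(A)$ form a homogeneous ideal $J(A)\subset\KK[\partial_1,\dots,\partial_N]$. Let $Z(A)\subset\PP^{N-1}$ be the zero set of $J(A)_{m-1}$. We claim that if $Z(A)$ is nonempty and proper, then its dimension drops when a point is added. Suppose not, and let $A'$ be the enlarged set, with coordinates algebraically independent over $\KK$. A top-dimensional component $Y$ of $Z(A')$ is then a component of $Z(A'\setminus\{p\})$ for every $p\in A'$. So the Chow point of $Y$ is algebraic over each of the fields $\KK(A'\setminus\{p\})$, and $Y$ is defined over $\KK$. Hence $Y$, and by equivariance each of its $G$-translates, lies in the generic $Z(A)$. This is impossible, as $G$ acts transitively on $\PP^{N-1}$.

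Let $i$ be the least cardinality for which $J(A)_{m-1}\neq0$. Then $v_i=\ell(t+1)-i\ell(m)\geq0$. For $|A|=i+N-1$ the set $Z(A)$ is empty, so $J(A)$ contains a regular sequence of $N$ forms of degree $m-1$. Thus $U^j(A)=0$ for $j\geq Nm$. Rescaling the coordinates at $q$ degenerates $V(A)$ to a space of polynomials of degree less than $Nm$. As $\gamma(N^N)\geq N$, further $N^N$ points kill $V(A)$. Therefore $n<i+N-1+N^N$, which gives \eqref{C}.
\end{proof}

\section{Containment results}

For $p=1,2$ and $d\geq1$ define
$$\nu_p(d)=\frac{d}{d+p}\,\ell(d+1)-\frac12\left(\binom Np-3\right).$$
Then $\nu_2(d)\leq\nu_1(d)\leq\ell(d+1)$. Part (1) below is the usual regularity criterion (\cite{BH1}, \cite{HaHu}). Its refinements use local cohomology as in \cite{EHU}, and Mumford's multiplication lemma.

\begin{proposition}\label{crit}
Let $r\geq2$, $d\geq1$, $k\geq0$. Then $I^{(r)}_t\subset M^kI^r$ in each of the following cases:
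\begin{enumerate}
\item $n\leq\ell(d+1)$ and $t\geq r(d+1)+k$,
\item $n<\nu_1(d)$ and $t\geq rd+\max\{k,2\}$,
\item $n<\nu_2(d)$ and $t\geq rd+\max\{k,1\}$,
\item $n<\ell(d+1)-N$ and $t\geq rd+N+k$.
\end{enumerate}
For $N=3$, the equality $n=\nu_p(d)$ is allowed in the second and third cases.
\end{proposition}

\begin{proof}
In all cases $I$ is $(d+1)$-regular. Let $\II$ be its sheaf and $F_\bullet$ its minimal free resolution. By the Koszul complex, $F_{p-1}$ has no generator of degree $d+p$ if $H^1(\II\otimes\Omega^p(d+p))=0$. This vanishing means that each point imposes $f=\binom Np$ independent conditions on $H^0(\Omega^p(d+p))$. By Bott's formula this space has dimension $f\frac{d}{d+p}\ell(d+1)$. Apply Lemma \ref{stat} to the values at $q$ of the sections vanishing on $A$. If the conditions are dependent, the dimension is $\sum c_i\leq(n-1)f+\binom f2$, that is, $n\geq\nu_p(d)$. For $N=3$ the evaluation maps have maximal rank, by the minimal resolution theorem \cite{BG}, so dependence gives $n>\nu_p(d)$. Hence in the first three cases $F_0$ and $F_1$ are generated in degrees at most $t_0$ and $t_1$, where $(t_0,t_1)$ is $(d+1,d+2)$, $(d,d+2)$ and $(d,d+1)$ respectively.

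Forms of degree $d$ separate the points. So if $\II(t_0)$ is globally generated, then $H^0(\II^i(\tau))$ maps onto $\II^i/\II^{i+1}$ for $\tau\geq it_0+d$, and
\begin{equation}\label{van}
H^2_M(I^j)_\tau=H^1(\II^j(\tau))=0\quad\text{for }\tau\geq(j-1)t_0+d.
\end{equation}
The homology of the complex $F_\bullet\otimes I^j\to I^{j+1}\to0$ has dimension at most one. Hence $H^1_M(I^{j+1})_t=0$ if $H^{1+i}_M(F_i\otimes I^j)_t=0$ for $0\leq i\leq N-1$. For $i\geq2$ this is automatic. By \eqref{van} and induction, $I^{(r)}/I^r=H^1_M(I^r)$ vanishes in degrees $t\geq(r-2)t_0+t_1+d$. Since $I^r$ is generated in degrees at most $rt_0$, the first three cases follow.

In the last case $n$ is at most the codimension of the $d$-th Veronese variety. A general linear section of complementary dimension consists of reduced points in linearly general position. So the span of our points cuts out exactly these reduced points, and $\II(d)$ is globally generated. Let $L=dH-E$ be the corresponding free divisor on the blow-up of the points, and let $B=\tau H-jE$ with $j\geq N$, $\tau\geq jd$. For $1\leq i\leq N$ we have $H^i(B-iL)=H^i(\II^{j-i}(\tau-id))=0$, by \eqref{van} when $i=1$. The Koszul complex of $H^0(L)$ now gives $I^{(j+1)}_{\tau+d}=I_d\,I^{(j)}_\tau$. This reduces the claim to $r\leq N$, where it follows from the first case.
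\end{proof}

\begin{proposition}\label{three}
Let $N=3$, $r\geq2$ and $n\geq5$. If \eqref{c1}, \eqref{c2} and \eqref{c3} hold, then $I^{(m)}\subset M^kI^r$.
\end{proposition}

\begin{proof}
Put $\kappa=\lceil28m/15\rceil-3r$. For $r=2,\dots,9$ the least $m$ satisfying \eqref{c1} is $3,5,7,9,10,12,14,16$, and $m>\sqrt[3]{6}\,r-1>12r/7$ for $r\geq10$. So either $m\geq12r/7$ and $\kappa\geq2$, or $(m,r,\kappa)$ is one of $(10,6,1)$, $(5,3,1)$, $(3,2,0)$. In all cases $m\geq3r/2$.

Suppose that $I^{(m)}_t\not\subset M^kI^r$ and put $x=t/m$. By \cite[Section 2]{Dum2}, $\gamma(5)\geq\frac53$, $\gamma(6)\geq\frac{12}7$ and $\gamma(7)\geq\frac{28}{15}$. This gives $t\geq2r+k+1$ for $n=5$, $t\geq2r+\max\{k,2\}$ for $n=6$, and $t\geq3r+\kappa$ for $n\geq7$. Proposition \ref{crit} with $d=2$ shows that $n\geq11$. Take $d\geq3$ with $\ell(d)<n\leq\ell(d+1)$. By Proposition \ref{crit}, one of the following holds:
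\begin{itemize}
\item[(A)] $n\geq\ell(d)+1$ and $t<rd+\max\{\kappa,2\}$,
\item[(B)] $n>\nu_1(d)=d(d+2)(d+3)/6$ and $t<rd+\min\{r,3\}+\kappa$,
\item[(C)] $n\geq\ell(d+1)-3$ and $t<r(d+1)+\kappa$.
\end{itemize}
Proposition \ref{wald}, with the sequences $(8,9,10,11)$ and $(8,10,13,16)$, gives
\begin{equation}\label{w3}
\gamma(11)\geq\tfrac{11}5,\qquad\gamma(16)\geq\tfrac{32}{13},\qquad n<x^3+\tfrac{15}4.
\end{equation}
Whenever we compare bounds for $n$ over an infinite range of $d$, their difference is a cubic polynomial increasing in that range, so we check only the first value.

\emph{Case $m\geq12r/7$.} Here (A) implies (C) for $d-1$, and (C) for $d=2$ was excluded above. In (B) and (C) we have $n>\nu_1(d)$ and $x<\frac{28}{15}+(d-2)\frac rm$. For $d=3$ this gives $n\geq16$ and $x<2.45<\frac{32}{13}$. So $d\geq4$. If $m\geq2r$, then \eqref{w3} gives $n<(d+1.74)^3/8+\frac{15}4<\nu_1(d)$. Hence $m<2r$, which forces $m\geq7$. Now $x<\frac{28}{15}+\frac{7(d-3)}{12}+\frac37$ in (B), and $x<\frac{28}{15}+\frac{7(d-2)}{12}$ in (C). For $d\leq9$ these bounds contradict \eqref{w3}:
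$$
\begin{array}{cc|cccccc}
&d&4&5&6&7&8&9\\ \hline
\text{(B)}&x<&2.88&3.47&4.05&4.63&5.22&5.80\\
&n\geq&29&47&73&106&147&199\\ \hline
\text{(C)}&x<&3.04&3.62&4.20&4.79&5.37&5.95\\
&n\geq&32&53&81&117&162&217
\end{array}
$$
Let $d\geq10$. By \eqref{C}, $6n<((t+2)/h(m))^3+168$. We have $r\leq h(m)$ and $\lceil28m/15\rceil\leq(28m+14)/15$, and $(m+1)/h(m)$ decreases with $m$. Evaluating at $m=7$, we get $(t+2)/h(m)<d+1.12$ in (B) and $(t+2)/h(m)<d+1.43$ in (C). For $d=10$ this means $6n<1544$ and $6n<1662$, whereas $6n>1560$ and $6n\geq1698$.

\emph{Case $(m,r)=(10,6)$.} In (A), (B), (C) we have $t\leq6d+1$, $6d+3$, $6d+6$. For $d\leq7$ this contradicts \eqref{w3}. For $d\geq8$ use \eqref{B} with $w=3861$. At $d=8$ it gives $n\leq118$, $130$, $150$, whereas $n\geq121$, $147$, $162$.

\emph{Case $(m,r)=(5,3)$.} Either $t\leq3d+1$, or $t\leq3d+3$ and $n>\nu_1(d)$. For $d=3$ this contradicts \eqref{w3}. Otherwise use \eqref{B} with $w=168$. At $d=4$ it gives $n\leq20$ or $n\leq28$, whereas $n\geq21$ or $n\geq29$. For $d\geq5$ the first values are $n<28+4.8$ or $n<42.8$, against $n\geq36$ or $n>46$.

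\emph{Case $(m,r)=(3,2)$.} By Proposition \ref{crit}(1) and (3), either $t\leq2d$, or $t=2d+1$ and $n>\nu_2(d)=d(d+1)(d+3)/6$. Use \eqref{B} with $w=18$. It excludes the first possibility, giving $n<10.2$ at $d=3$. It excludes the second for $d=4$, where $n<23.8$, and for $d\geq5$, where the first value is $n<38.2$.

It remains to prove that $I^{(3)}_7=0$ for $n=13$. Put twelve of the points generically on a smooth quadric $Q$. Curves of type $(7,7)$ on $Q$ with twelve triple points, and of type $(5,5)$ with twelve double points, correspond to the plane systems $(11;4^{\times2},3^{\times11})$ and $(8;3^{\times2},2^{\times11})$. By \cite{Yang}, a plane system with multiplicities at most $7$ has the expected dimension if its degree is at least the sum of the three largest multiplicities. So both systems are empty, and $Q$ splits off twice. What is left is a cubic cone with vertex at the thirteenth point and containing the other twelve. There is no such cone.
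\end{proof}

\begin{proposition}\label{four}
Let $N\geq4$ and $r\geq2$. If \eqref{c1} holds, then $I^{(m)}\subset I^r$.
\end{proposition}

\begin{proof}
Let $m_j$ be the least positive integer with $h(m_j)\geq j$. We may assume $m=m_r$. Put $\mu=m_2$. Then $\mu=4$ for $N\leq6$, $\mu=5$ for $7\leq N\leq9$, $\mu=6$ for $10\leq N\leq13$, and $\mu\geq7$ for $N\geq14$. The concavity of $h$, with $h(1)=1$ and $h(\mu-1)<2$, gives
\begin{equation}\label{mlow}
m\geq(r-1)(\mu-2)+2\geq r\mu/2\geq2r.
\end{equation}
Suppose that $I^{(m)}_t\not\subset I^r$. Write $t=rd+s$ with $0\leq s<r$, and put $D=\lceil t/r\rceil$, $x=t/m$. Then $d\geq2$, and Proposition \ref{crit} gives
\begin{equation}\label{low}
n>\ell(d),\qquad n\geq\nu_2(d)\text{ if }s\geq1,\qquad n\geq\nu_1(d)\text{ if }s\geq2,\qquad n\geq\ell(D)-N\text{ if }s\geq N.
\end{equation}

\emph{Case 1: $D\geq m$.} Let $\phi$ be $1$, $\frac{D-1}{D+1}$, $\frac{D-1}{D}$ for $s=0$, $s=1$, $s\geq2$ respectively. Then $n\geq\phi\ell(D)-\frac12(\binom N2-3)$. Since $w\leq\frac12\ell(m)(\ell_{N-1}(D)-1)$, inequality \eqref{B} gives
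\begin{equation}\label{E}
E_N:=\phi\ell_N(D)-\tfrac12\ell_{N-1}(D)-r^{-N}\ell_N(t+1)<\tfrac12\tbinom N2-2.
\end{equation}
Keep $r$ and $t$ fixed. The first two terms of $E_N$ add up to $\frac1N\ell_{N-1}(D)(\phi(D+N-1)-\frac N2)$. As $\phi>\frac12$ and $(t+N+1)/r\leq D+N-1$, we get $E_{N+1}\geq\frac{D+N-1}{N+1}E_N$.

If $r\geq3$, then $D\geq6$. For the three ranges of $s$, the number $24E_4$ is at least
$$(D+1)\left(\tfrac23D^2+\tfrac49D-\tfrac8{27}\right),\quad D\left(\tfrac43D^2-\tfrac{44}9D-\tfrac{268}{27}\right),\quad(D+1)\left(D^2-\tfrac{29}9D-6\right),$$
which are its values for $r=3$. So $E_4\geq2$ and $E_N\geq\frac1{35}\binom{N+4}4\geq\frac12\binom N2-2$, contrary to \eqref{E}.

If $r=2$ and $N\geq7$, then $D\geq5$. For $s=0$ and $s=1$, the number $8\cdot7!\,E_7$ equals
$$(D+1)(D+2)(D+\tfrac52)(D+3)(28D^2+98D-21),\quad D(D+2)(D+3)(40D^3+110D^2-505D-1535).$$
So $E_7>21$ and $E_N\geq\binom N2$, again contrary to \eqref{E}.

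If $r=2$ and $N=4,5,6$, then $m=4$ and $w=241,710,1765$. For $t=7$, \eqref{B} gives $n\leq16,26,41$, while \eqref{low} gives $n\geq20,31,45$. For $t=8$ we get $n\leq21,35,56$ and $n\geq36,57,85$. For $t\geq9$ we have $\ell(t+1)\leq2^N\phi\ell(D)$; this is checked directly for $N=4$ and persists as $N$ grows. Then \eqref{B} gives
$$\left(1-\frac{2^N}{\ell(4)}\right)\phi\ell(D)<\frac{w}{\ell(4)}+\frac12\left(\binom N2-3\right).$$
As $\phi\ell(D)\geq\frac23\ell(5)$, the left side is at least $25,36,33$. The right side is less than $9,17,28$.

\emph{Case 2: $D<m$ and $x\geq2$.} Here $r\geq3$ and $d\geq4$. We claim that
\begin{equation}\label{claim}
n+N\geq\frac{D(D+2)}{(D+1)^2}\,\ell(D)\left(\frac t{rD}\right)^N.
\end{equation}
For $s=0$ and $s\geq N$ this is clear from \eqref{low}. For $2\leq s<N$ we have $t/r\leq D-\frac1N$, and
$$\left(1-\tfrac1{ND}\right)^N\leq1-\tfrac1D+\tfrac1{2D^2}\leq\tfrac{D-1}{D}\cdot\tfrac{(D+1)^2}{D(D+2)}.$$
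For $s=1$ we have $t/r\leq D-\frac23$ and $D\geq5$. Then $(1-\frac2{3D})^N\leq\frac{D-1}{D+1}-\frac1{3D}$ and $\frac{\ell(D)}{3D}\geq\frac{\ell(5)}{15}\geq\frac12\binom N2$. This proves \eqref{claim}.

By \eqref{c1}, $\ell(D)(\frac t{rD})^N\geq x^N\prod_{i=1}^{N-1}\big(1+\frac{i(m-D)}{D(m+i)}\big)$, and the factor with $i=1$ is at least $\frac{(D+1)^2}{D(D+2)}$. On the other hand, Proposition \ref{wald}(b) with $p=\lfloor x\rfloor$ gives $n+N\leq x^N(1+(2N-1)/p^N)$. Hence
\begin{equation}\label{K}
\frac{\binom N2-1}{D(D+N)}\leq\sum_{i=2}^{N-1}\frac{i(m-D)}{D(m+i)}\leq\frac{2N-1}{p^N}.
\end{equation}
Since $\ell(d)<n<(p+1)^N$, we have $D\leq m_{p+1}$. Jensen's inequality gives $h(1+y)\geq1+\frac{2y}{N+1}$, so $m_{p+1}\leq(p(N+1)+3)/2$. With this bound for $D$, the outer inequality in \eqref{K} fails for $(N,p)=(4,4),(5,3),(7,2)$. It still fails when $N$ or $p$ is increased, because $(2N-1)D(D+N)$ grows by a smaller factor than $p^N$. Four pairs $(N,p)$ remain.
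\begin{itemize}
\item $N=4$ and $p=2,3$. Then $D\leq6$ and $D\leq8$ respectively. As $t/r\geq2x$, \eqref{claim} gives $\frac{2(D+2)^2(D+3)}{3D^2(D+1)}\leq1+\frac7{p^4}$. But the left side exceeds $1.5$ and $1.2$ respectively.
\item $N=5,6$ and $p=2$. Then $D\leq m_3=N+1$. If $r\geq4$, then $m\geq N+4$, and the sum in \eqref{K} is at least $3(\binom N2-1)/((N+1)(2N+3))$, which is too large. If $r=3$ and $N=6$, then $D\leq6$ and \eqref{K} fails. If $r=3$ and $N=5$, then $m=6$ and $t=12,13,14,15$. Proposition \ref{wald}(b) gives $n\leq\frac98x^5$, so $n\leq36,53,77,109$, while \eqref{low} gives $n\geq57,81,100,127$.
\end{itemize}

\emph{Case 3: $D<m$ and $x<2$.} Here $N+2\leq\ell(d)+1\leq n<2^N$, so $x\geq1+2/N$ and $d\leq\mu-1$. If $d=\mu-1$ and $s\geq1$, then $r\geq3$, because $D<m$.

Let first $N\leq6$. The inequality of means gives $m\geq2.6r-2$ for $N=5$ and $m\geq2.99r-2.5$ for $N=6$. Together with \eqref{mlow}, this shows that $(3r-1)/m<1+2/N$. So $d=3$, and $N\neq4$ since $\ell_4(3)+1=2^4$. We apply Proposition \ref{wald}(a) with $p=1$ to
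$$(1,2,4,7,12,21),\qquad(1,2,4,7,11,17,26),\qquad(1,2,4,7,12,21,36).$$
For $N=5$ we have $s\leq1$, as $\nu_1(3)>2^5$. Then $x\leq\frac53$ and $n\geq22$, which the first sequence excludes. For $N=6$ and $s=0$ we have $x\leq\frac32$ and $n\geq29$, which the second excludes. For $N=6$ and $s\geq1$ we have $x\leq(4r-1)/m<\frac{12}7$ and $n\geq45$, which the third excludes.

Now let $N\geq7$. Put
$$\xi=\frac{2d}\mu\ \text{ if }s=0,\qquad\xi=\frac{2d+1}\mu\ \text{ if }s\geq1,\ d\leq\mu-2,\qquad\xi=\frac{3\mu-1}{2\mu-2}\ \text{ if }s\geq1,\ d=\mu-1.$$
Then $1<x\leq\xi$ by \eqref{mlow}, since $\frac{r(d+1)-1}{(r-1)(\mu-2)+2}$ does not increase with $r$. By Proposition \ref{wald}(b),
\begin{equation}\label{geo}
n\leq\xi+\dots+\xi^N<\xi^{N+1}/(\xi-1).
\end{equation}
For $N\leq13$ the tables show that this upper bound is smaller than the lower bound \eqref{low}:
$$
\begin{array}{c|cccc}
N&\xi=6/5&7/5&8/5&7/4\\ \hline
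7&15<37&33<63&68<121&114<211\\
8&19<46&48<87&111<166&202<318\\
9&24<56&68<116&180<221&356<461
\end{array}
$$
$$
\begin{array}{c|ccccc}
N&\xi=7/6&4/3&3/2&5/3&17/10\\ \hline
10&25<151&67<287&169<647&410<1002&487<2124\\
11&31<193&90<365&256<884&686<1366&829<3094\\
12&37<242&122<456&386<1182&1145<1821&1412<4389\\
13&44<299&164<561&580<1550&1911<2381&2402<6083
\end{array}
$$

Finally let $N\geq14$, so that $\mu\geq7$. The third value of $\xi$ is then at most $2d/\mu$, so we treat that case as if $s=0$ and $D=d$. Thus $\xi$ is $2D/\mu$ or $(2D-1)/\mu$, and $1+\frac1\mu\leq\xi\leq2-\frac2\mu$. We have $N\geq2\mu$. Indeed, $\ell_N(\lfloor N/2\rfloor)\geq2^N$ for $N=14,15$, and the left side grows more than fourfold when $N$ grows by $2$. Put $T=\sum_{i=0}^{N-1}\frac\mu{\mu+i}$. Comparison with integrals gives
$$T\geq\mu\log3,\qquad N-T\geq\sum_{i=0}^{2\mu-1}\frac i{\mu+i}\geq2\mu-\mu\log\frac{6\mu-1}{2\mu-1}\geq0.85\mu.$$
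By the weighted inequality of means, $\frac{D+i}{\mu+i}\geq(D/\mu)^{\mu/(\mu+i)}$, so $\ell(D)\geq2^N(D/\mu)^T$. If $\xi=(2D-1)/\mu$, then $D\geq5$, so $n\geq0.6\,\ell(D)$, and $(\frac{2D}{2D-1})^T\geq\sqrt3$. For both values of $\xi$ we obtain $n\geq2^N(\xi/2)^T\geq\xi^N(2/\xi)^{0.85\mu}$. Now \eqref{geo} gives
$$(1-1/\xi)(2/\xi)^{0.85\mu}<1.$$
The left side first increases and then decreases for $\xi>1$, so it suffices to test the endpoints. At $1+\frac1\mu$ it is at least $(7/4)^{0.85\mu}/(\mu+1)>1$. At $2-\frac2\mu$ it equals $\frac5{12}(7/6)^{5.95}>1$ for $\mu=7$, and it is at least $\frac37e^{0.85}>1$ for $\mu\geq8$. This contradiction ends the proof.
\end{proof}

\begin{proposition}\label{large}
Let $N$ exceed a suitable absolute constant, and let $r\geq2$, $n\geq N+2$. If \eqref{c1} and \eqref{c2} hold, then $I^{(m)}\subset M^kI^r$.
\end{proposition}

\begin{proof}
Suppose that $I^{(m)}_t\not\subset M^kI^r$. Put $\kappa=\lceil(N+1)m/N\rceil-2r$; by \eqref{mlow}, $\kappa\geq2$. Let $d\geq2$ be least with $n<\nu_1(d)$. Proposition \ref{crit}(2) gives $t<rd+\kappa$, so $d\geq3$ by Proposition \ref{wald}(c). Put $H=h(d)$, $\rho=h(m)$ and $z=d-1$. The minimality of $d$ gives
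\begin{equation}\label{nH}
n\geq(1-1/d)H^N-N.
\end{equation}
Since $\rho\geq r$ and $\rho\geq1+(m-1)/N\geq\lceil m/N\rceil$, we have $t+1\leq m+\rho z$. Hence
$$\ell(t+1)/\ell(m)\leq\psi(z)^N,\qquad\text{where }\psi(z)=h(m+\rho z)/\rho.$$
Let $h(y)=2$. By Stirling's formula $y\geq N/4$, so $h'(y)\leq2/y\leq8/N$. By concavity, $h'\leq8/N$ on $[m,\infty)$. Thus $\psi(z)\leq1+8z/N$. Concavity also shows that $h(1+z)-\psi(z)$ is nondecreasing in $z$. Put $\delta=e^{-10}$.

If $z\leq\delta N$, then $H^N\geq(N/z)^z\geq e^{8z}N^2/(4e^{16})$. Proposition \ref{bundle} with $p=1$ gives $n<Ne^{8z}+N$, contrary to \eqref{nH}.

Let $z>\delta N$. For $z_0=\lfloor\delta N\rfloor$ we have $h(1+z_0)\geq(N/z_0)^{z_0/N}\geq1+10z_0/N$. Therefore $H-\psi(z)\geq2z_0/N\geq\delta$, and in particular $H\geq1+\delta$. Also $H\leq e(d+N)/N$, so $1/d=O(1/(NH))$. Each of the following possibilities contradicts \eqref{nH} for large $N$.
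\begin{itemize}
\item $H\leq\sqrt N$. Proposition \ref{bundle} with $p=1$ gives $n<Ne^{-\delta\sqrt N}H^N+N$.
\item $H\geq N^2$. By \eqref{C}, $n\leq(H-\delta)^N+2N^N\leq H^N-(\delta N/2-2)H^{N-1}$.
\item $\sqrt N<H<N^2$. Here $n\geq(1-O(N^{-3/2}))H^N$, while $(H-\delta/2)^N\leq(1-\frac{\delta}{4N})H^N$. If $\rho\leq16/\delta$, then \eqref{B} gives $n<(H-\delta)^N+(16/\delta)^N$. Let $\rho>16/\delta$. We have $t\geq2m$ since $n\geq2^N$, and $2h(t/2+1)\leq h(t+N+1)\leq h(t+1)+8$. So Proposition \ref{bundle} with $p=2$ gives $n<(1+N2^{-N})(H-\delta/2)^N+N$.\qedhere
\end{itemize}
\end{proof}

If $n\leq N+1$, we may take the first $n$ coordinate points. Then $I^{(m)}_t$ is spanned by the monomials $x^a$ of degree $t$ with $a_j\leq t-m$ for $j<n$. The next argument follows \cite{Dum2}.

\begin{proposition}\label{fund}
If $n\leq N+1$ and \eqref{c2} holds, then $I^{(m)}\subset M^kI^r$.
\end{proposition}

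\begin{proof}
Let $x^a\in I^{(m)}_t$ have degree $e$ in the variables $x_n,\dots,x_N$, which belong to $I$. If $e\geq r$, we are done, because $t\geq m\geq r+k$. Otherwise consider the remaining factor, of degree $t'=t-e$. Its largest exponent $b$ satisfies $t'-b\geq m-e\geq r-e$. Since $b\geq t'/(N+1)$, we have
$$t'\geq\lceil(N+1)(m-e)/N\rceil\geq2(r-e)+k.$$
Pairing the variables greedily shows that this factor is divisible by a product of $\min\{\lfloor t'/2\rfloor,t'-b\}\geq r-e$ monomials $x_ix_j\in I$, $i\neq j$. After removing $r-e$ of them, a monomial of degree at least $k$ is left.
\end{proof}

\begin{proposition}\label{nec}
Let $r\geq2$. If $I^{(m)}\subset M^kI^r$ is uniform in $\PP^N$, then \eqref{c1} and \eqref{c2} hold. For $N=3$, \eqref{c3} holds as well.
\end{proposition}

\begin{proof}
Comparing initial degrees for $n=1$ and $n=N+1$ gives \eqref{c2}. For $n=\ell(d)$ we have $\alpha(I)=d$, so $I^{(m)}_{rd-1}=0$ and $\ell(rd)\leq\ell(d)\ell(m)$. Letting $d\to\infty$ gives \eqref{c1}.

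Let $N=3$, $n=7$ and $t=\lceil28m/15\rceil$. The ideal $I$ is generated in degrees $2$ and $3$, and its net of quadrics has an eighth base point $q$. So all forms in $M^kI^r$ of degree less than $3r+k$ vanish at $q$. It suffices to find a form in $I^{(m)}_t$ which does not vanish at $q$. Call a system $(t;m_1,\dots,m_7)$ \emph{good} if it contains such a form.

Any seven of the eight base points are generic, so no four are coplanar. Hence the plane $(1;1^{\times3})$ is good. Moreover, a standard Cremona transformation centred at four of the seven points is a local isomorphism at $q$. It preserves the net of quadrics, so it preserves goodness. Thus $(3;2^{\times4},1^{\times3})$ and $(4;3,2^{\times6})$ are good, being transforms of the plane. Taking products, we see that $(3;1^{\times7})$, $(4;2^{\times7})$ and $(6;3^{\times7})$ are good. Therefore $(a;b^{\times7})$ is good whenever $a\geq\max\{0,2b\}$ and $(a,b)\neq(2,1)$.

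Write $t=2m-j$ with $j=\lfloor2m/15\rfloor$. If $j=0$, we are done since $m\geq2$. Let $j\geq1$. By \cite[Section 2]{Dum2}, five Cremona transformations carry $(28;15^{\times7})$ to $(0;(-1)^{\times7})$. They fix $(2;1^{\times7})$, so by linearity they carry $(t;m^{\times7})$ to $(2m-15j;(m-8j)^{\times7})$. This system is good.
\end{proof}

\end{document}
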